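\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[total={6.25truein,9truein},centering]{geometry}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\CC}{\mathbb{C}_\infty}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\ok}{\overline{k}}
\newcommand{\ks}{k^{\mathrm{sep}}}
\newcommand{\pd}{\partial}
\newcommand{\ul}{\underline}
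\newcommand{\tr}{\mathsf{T}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\trdeg}{tr.deg}

\begin{document}

\title[Drinfeld modules with different coefficient rings]{Algebraic relations among periods and logarithms of Drinfeld modules with different coefficient rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An algebraic closure of $\FF_p(\theta)$ contains infinitely many coefficient rings for Drinfeld modules, and two of them may have only constants in common. We find every algebraic relation among the periods and logarithms of finitely many Drinfeld modules, each with its own coefficient ring. Apart from those explained by endomorphisms, isogenies and Frobenius, the only relations are monomial relations among periods of rank one modules. These correspond to the linear relations among the characteristic functions of the absolute Galois groups of the endomorphism fields. Under separability hypotheses we also compute the transcendence degree obtained by adjoining quasi-logarithms and hyperderivatives.
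\end{abstract}

\maketitle

\section{Introduction}

Consider pairwise non-isogenous elliptic curves over $\overline{\QQ}$, and on each of them some logarithms of algebraic points that are linearly independent over the endomorphism ring. All these numbers are expected to be algebraically independent. Their linear independence over $\overline{\QQ}$ follows from W\"ustholz's analytic subgroup theorem \cite{BW}, and algebraic independence is open even for one curve.

Much more is known for Drinfeld modules. Linear independence is due to Yu \cite{Yu97}, and Brownawell \cite{Br01} treated quasi-logarithms of several modules with a common coefficient ring. Using the criterion of Anderson, Brownawell and Papanikolas \cite{ABP04}, Papanikolas \cite{P08} proved algebraic independence for the Carlitz module, and Chang and Papanikolas \cite{CP12} proved it for any one Drinfeld module. Namoijam \cite{Na} extended the latter result to hyperderivatives; see \cite{MN} for recent work on Anderson modules. Families of modules with complex multiplication are treated in \cite{Ch12}, \cite{BCPW}.

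In each of these results one ring $A$ takes the place of $\ZZ$. But in positive characteristic there is no preferred choice. Every global subfield $K$ of $\overline{\FF_p(\theta)}\subseteq\CC$ has its own ring $A$, its own Drinfeld modules, and its own analogue of $2\pi i$. All the resulting numbers lie in $\CC$, and the analogue of the classical problem is to find the algebraic relations among all of them. The closest earlier results that we know concern the rings $\FF_{q^j}[\theta]$. Denis \cite{De98} proved that their Carlitz periods are algebraically independent, and Chang, Papanikolas and Yu \cite{CPY11} found the relations among their zeta values. These rings all contain $\FF_q[\theta]$. In general there is no common subring other than a finite field, and the modules are not $t$-modules for a common $t$.

In this paper we solve the problem for arbitrary coefficient rings. The answer differs from the one expected for elliptic curves, because the periods attached to different fields $K$ can satisfy multiplicative relations.

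\subsection{Periods and logarithms for varying coefficient rings}\label{S:Results}

Let $p$ be a prime, $k:=\FF_p(\theta)$ and $k_\infty:=\FF_p(\!(1/\theta)\!)$. Let $\CC$ be the completed algebraic closure of $k_\infty$, and let $\ks\subseteq\ok$ be the separable and algebraic closures of $k$ in $\CC$. We write $\tau$ for the $p$-th power map.

By a \emph{Drinfeld module} we mean an additive polynomial
\[
\rho=a+\kappa_1\tau+\dots+\kappa_d\tau^d\in\ok[\tau],\qquad d\geq1,\quad \kappa_d\neq0,\quad |a|>1.
\]
Thus $\rho$ is a Drinfeld $\FF_p[t]$-module of rank $d$ for the structure map $t\mapsto a$, and $a$ may vary with $\rho$. This covers every coefficient ring. Indeed, let $A$ be the ring of elements of a global subfield of $\ok$ that are integral away from the place $|\cdot|$. A Drinfeld $A$-module over $\ok$ has the same exponential as its restriction to $\FF_p[a]$, for any non-constant $a\in A$.

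Let $\Exp_\rho$ be the exponential of $\rho$ and $\Lambda_\rho$ its kernel. Put $\End(\rho):=\{b\in\CC\mid b\Lambda_\rho\subseteq\Lambda_\rho\}$. Its fraction field $K_\rho$ is finite over $\FF_p(a)$, and we call
\[
r:=\dim_{K_\rho}K_\rho\Lambda_\rho=d/[K_\rho:\FF_p(a)]
\]
the \emph{reduced rank}. A \emph{logarithm} of $\rho$ is an element of the $K_\rho$-vector space $\Exp_\rho^{-1}(\ok)$. The \emph{quasi-logarithms} attached to a logarithm $u$ are
\[
\rF_{\rho,j}(u):=\sum_{l\geq0}\Exp_\rho(u/a^{l+1})^{p^j}a^l,\qquad 1\leq j\leq d-1.
\]
We call $\rho$ and $\rho'$ \emph{isogenous} if $K_\rho=K_{\rho'}$ and $K_\rho\Lambda_\rho=cK_\rho\Lambda_{\rho'}$ for some $c\in\CC^\times$. This is the usual notion for Drinfeld modules over the order $\End(\rho)\cap\End(\rho')$.

For $j\in\ZZ$, the \emph{twist} $\rho^{(j)}$ is obtained by raising the coefficients of $\rho$ to the power $p^j$. Its logarithms are the $p^j$-th powers of those of $\rho$. An element $a\in\ok$ is \emph{separating} if the separable closure of $\FF_p(a)$ is $\ks$, and $\rho$ is \emph{normalized} if $a$ is separating and $K_\rho\subseteq\ks$. Every Drinfeld module has a twist with the same exponential as a normalized one (Lemma~\ref{L:normalize}).

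We now fix the following data.
\begin{equation}\label{E:data}
\parbox{0.84\textwidth}{$\rho_1,\dots,\rho_m$ are normalized, pairwise non-isogenous Drinfeld modules, with invariants $a_i$, $d_i$, $\Lambda_i$, $K_i$, $r_i$ and $s_i:=[K_i:\FF_p(a_i)]$. For each $i$, $W_i\supseteq\Lambda_i$ is a finite dimensional $K_i$-space of logarithms of $\rho_i$, with a basis $(u_{i,h})_h$ whose first $r_i$ members lie in $\Lambda_i$.}
\end{equation}
The groups $\Gal(\ks/K_i)$ are subgroups of the group $\Aut(\ks)$ of all field automorphisms of $\ks$. Let $\chi_i:\Aut(\ks)\to\{0,1\}$ be their characteristic functions. Our first main result is the following.

\begin{theorem}\label{T:Main1}
With the data \eqref{E:data}, put $I:=\{i\mid r_i=1\}$ and $\pi_i:=u_{i,1}$ for $i\in I$.
\begin{enumerate}
\item[(a)] The numbers $u_{i,h}$ other than the $\pi_i$ are algebraically independent over $\ok(\pi_i\mid i\in I)$.
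\item[(b)] For integers $c_i$, we have $\prod_{i\in I}\pi_i^{c_i}\in\ok$ if and only if $\sum_{i\in I}c_i\chi_i=0$.
\item[(c)] The transcendence degree of $\ok(\pi_i\mid i\in I)$ over $\ok$ is the dimension of the $\QQ$-span of the $\chi_i$, $i\in I$.
\end{enumerate}
\end{theorem}

The next statement has no separability hypothesis.

\begin{corollary}\label{C:logs}
Let $\rho_1,\dots,\rho_m$ be any Drinfeld modules, none isogenous to a twist of another. For each $i$ choose finitely many logarithms of $\rho_i$ that are linearly independent over $K_{\rho_i}$. If $\rho_i$ has reduced rank one, assume that they remain so modulo $K_{\rho_i}\Lambda_{\rho_i}$. Then all the chosen numbers are algebraically independent over $\ok$.
\end{corollary}

For a power $q$ of $p$ and $\alpha\in\ok$ with $|\alpha|>1$, put
\[
\pi_q(\alpha):=\prod_{N\geq1}\bigl(1-\alpha^{1-q^N}\bigr)^{-1},\qquad
\zeta_q(\alpha):=\sum_{P\in\FF_q[t]\ \mathrm{monic}}\frac1{P(\alpha)}.
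\]
These are the Carlitz period of $\FF_q[\alpha]$, up to an algebraic factor, and its Carlitz zeta value at $1$.

\begin{corollary}\label{C:Carlitz}
\begin{enumerate}
\item[(a)] Let $q>2$, and let $\alpha_1,\dots,\alpha_m$ be separating, with $|\alpha_i|>1$ and with the fields $\FF_q(\alpha_i)$ pairwise distinct. Then the $\zeta_q(\alpha_i)$ are algebraically independent over $\ok(\pi_q(\alpha_1),\dots,\pi_q(\alpha_m))$.
\item[(b)] If $\alpha_1,\dots,\alpha_m\in\FF_q[\theta]$ have pairwise distinct degrees, all prime to $p$, then the $\pi_q(\alpha_i)$ are algebraically independent over $\ok$.
\end{enumerate}
\end{corollary}

\begin{remark}
Relations as in Theorem~\ref{T:Main1}(b) do occur. Let $q=p^2$, let $V$ run over the $p+1$ additive subgroups of $\FF_q$ of order $p$, and put $P_V(Z):=\prod_{v\in V}(Z+v)$. Then
\[
\prod_V\pi_q(P_V(\theta))=\pi_q(\theta)^p\,\pi_q(\theta^q-\theta).
\]
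This can be checked factor by factor from $\prod_VP_V(Z)=Z^p(Z^q-Z)$. It reflects the Brauer relation for the group $(\ZZ/p)^2$ of translations of $\FF_q(\theta)$.
\end{remark}

Our second main result includes quasi-logarithms and hyperderivatives. Let $\pd_\theta^l$ be the $l$-th hyperderivative on $k_\infty^{\mathrm{sep}}$, so that $\pd_\theta^l(\theta^j)=\binom jl\theta^{j-l}$. Fix $n\geq0$. If $n\geq1$ we assume that
\begin{equation}\label{E:sep}
\rho_i\in\ks[\tau]\quad\text{and}\quad\Exp_{\rho_i}(W_i)\subseteq\ks\qquad(1\leq i\leq m),
\end{equation}
which ensures that the logarithms and quasi-logarithms lie in $k_\infty^{\mathrm{sep}}$ \cite[Lem.~4.1.22]{NP}. Let $\cP_n$ be the field generated over $\ok$ by
\[
\pd_\theta^l(u),\quad\pd_\theta^l(\rF_{\rho_i,j}(u))\qquad(1\leq i\leq m,\ u\in W_i,\ 1\leq j<d_i,\ 0\leq l\leq n).
\]
For a pair $x=(i,\sigma)$, where $\sigma:K_i\to\ks$ is an embedding, and for $g\in\Aut(\ks)$, put
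\begin{equation}\label{E:chi}
\chi_x(g):=\begin{cases}1&\text{if $g\circ\sigma$ is the identity on $K_i$,}\\0&\text{otherwise.}\end{cases}
\end{equation}
Let $S_0$ be the set of pairs with $\sigma(a_i)=a_i$. The vectors $(\chi_x(g))_{x\in S_0}$ generate a subgroup $Y_0\subseteq\ZZ^{S_0}$. Let $\delta$ be its rank and $p^{v_1},\dots,p^{v_\delta}$ the $p$-parts of its elementary divisors.

\begin{theorem}\label{T:Main2}
With the data \eqref{E:data}, and assuming \eqref{E:sep} if $n\geq1$, we have
\[
\trdeg_{\ok}\cP_n=(n+1)\sum_{i=1}^ms_i\bigl(r_i\dim_{K_i}W_i-1\bigr)+\sum_{l=1}^{\delta}\bigl(1+\lfloor n/p^{v_l}\rfloor\bigr).
\]
\end{theorem}

For $m=1$ we have $Y_0=\ZZ^{S_0}$, and the formula is that of \cite{CP12} for $n=0$ and of \cite{Na} for $n\geq1$. We use this case in the proof.

\subsection{Remarks on the proof}

We regard the variables $t$ of the different modules as functions on one curve. The Anderson generating functions then split into blocks indexed by pairs $x=(i,\sigma)$, and $\chi_x$ describes the poles of the block $x$. A rational function has only finitely many poles, so any link between blocks in the difference Galois group forces a relation among the $\chi_x$. Reading a Galois group from such local data is in the spirit of Pink's Hodge structures \cite{Pi97}. The passage from pairs of blocks to all blocks is the Goursat--Kolchin--Ribet method \cite[\S1.8]{Ka}. Restriction of coefficients from a curve to the line, as a way to apply \cite{ABP04}, appears for a single ring in \cite{GND}.

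\begin{itemize}
\item In \S\ref{S:Prelim} we state the results that we quote.
\item In \S\ref{S:Curve} we construct the blocks, find their poles, and relate their values to a difference Galois group.
\item In \S\ref{S:Group} we compute this group (Theorem~\ref{T:Group}).
\item In \S\ref{S:Proofs} we deduce the results of \S\ref{S:Results}.
\end{itemize}

\section{Preliminaries}\label{S:Prelim}

\subsection{Notation}

Let $\TT$ be the Tate algebra over $\CC$ in the variable $t$, and let $\cM$ be the field of meromorphic functions on $\CC$. For $f=\sum c_lt^l$ put $f^{(j)}:=\sum c_l^{p^j}t^l$. This twist extends to $\cM$ and to matrices, and it commutes with the hyperderivatives $\pd_t^l$. For $j\geq1$, the fixed field of $f\mapsto f^{(j)}$ in $\cM$ is $\FF_{p^j}(t)$ \cite[Lem.~3.3.2]{P08}.

The separating elements are the elements of $\ks$ that are not $p$-th powers in $\ks$. They are permuted by $\Aut(\ks)$. If $a\in\ok$ is non-constant, then $a^{p^j}$ is separating for exactly one $j\in\ZZ$.

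For $b\in\End(\rho)$, let $\rho_b\in\ok[\tau]$ be the endomorphism with $\rho_b(\Exp_\rho(z))=\Exp_\rho(bz)$.

\begin{lemma}\label{L:normalize}
Every Drinfeld module $\rho$ has a twist whose exponential is that of a normalized Drinfeld module.
\end{lemma}

\begin{proof}
Choose $b\in\End(\rho)$ that is not a $p$-th power in $K_\rho$. Then $b$ is non-constant and $K_\rho/\FF_p(b)$ is separable. Since bounded subsets of $\Lambda_\rho$ are finite, $|b|>1$. So $\rho_b$ is a Drinfeld module with exponential $\Exp_\rho$. If $b^{p^j}$ is separating, then $\rho_b^{(j)}$ is normalized.
\end{proof}

\subsection{Difference equations}

We use Chang's refinement of the criterion of \cite{ABP04}.

\begin{theorem}[{Chang \cite[Thm.~1.2]{Ch09}}]\label{T:ABP}
Let $\Phi\in\Mat_\ell(\ok[t])$ satisfy $\det\Phi(0)\neq0$, and let $\psi$ be a column of $\ell$ entire functions with $\psi^{(-1)}=\Phi\psi$. Let $\vartheta\in\ok$ be non-constant, with $\det\Phi(\vartheta^{1/p^N})\neq0$ for all $N\geq1$. Then
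$\trdeg_{\ok}\ok(\psi(\vartheta))=\trdeg_{\ok(t)}\ok(t)(\psi)$.
\end{theorem}

\begin{theorem}[{Papanikolas \cite[Thms.~4.2.11, 4.3.1]{P08}}]\label{T:PV}
Let $E\subseteq L$ be a separable field extension. Let $\varphi$ be an automorphism of $L$ with $\varphi(E)=E$, whose fixed field $F$ lies in $E$. Let $\bU\in\GL_\ell(L)$ satisfy $\varphi(\bU)\in\GL_\ell(E)\bU$, and let $Z$ be the smallest closed $E$-subscheme of $\GL_\ell$ containing $\bU$. Then $Z$ is a torsor, under right multiplication, for a smooth closed $F$-subgroup $\Gamma$ of $\GL_\ell$, and $\dim\Gamma=\trdeg_EE(\bU)$.
\end{theorem}

Evaluation at $\bU$ is injective on $E[Z]$, and the invariant functions on a torsor are constant. Hence
\begin{equation}\label{E:inv}
\text{a function $f\in E[Z]$ is $\Gamma$-invariant if and only if $f(\bU)\in E$.}
\end{equation}
If $\bU$ is block diagonal, then so is $\Gamma$. In that case the projection of $\Gamma$ to any set of blocks has dimension equal to the transcendence degree over $E$ of the entries of these blocks.

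\subsection{Anderson generating functions}\label{S:AGF}

Let $\rho$ be one of the modules in \eqref{E:data}; we drop the index $i$. Let $M:=\ok[\tau]\tau$. With $t$ acting as right multiplication by $\rho$, this is a free $\ok[t]$-module with basis $\tau,\dots,\tau^d$. For $\mu\in M$ write $\mu(\Exp_\rho(z))=\sum_{N\geq1}c_N(\mu)z^{p^N}$. For $u\in W$, the Anderson generating function is
\begin{equation}\label{E:AGF}
f_{\mu,u}(t):=\sum_{l\geq0}\mu\bigl(\Exp_\rho(u/a^{l+1})\bigr)t^l=\sum_{N\geq1}\frac{c_N(\mu)u^{p^N}}{a^{p^N}-t}\in\cM.
\end{equation}
It is $\ok$-linear in $\mu$ and additive in $u$. For $b\in\End(\rho)$ the first series gives
\begin{equation}\label{E:rules}
f_{\mu\rho_b,u}=f_{\mu,bu},\qquad f_{\mu,au}=tf_{\mu,u}+\mu(\Exp_\rho(u)),\qquad f_{\mu,u}^{(1)}=f_{\tau\mu,u}.
\end{equation}
We also have
\begin{equation}\label{E:values}
f_{\tau^j,u}(a)=\rF_{\rho,j}(u)\quad(1\leq j<d),\qquad f_{\rho-a,u}(a)=\Exp_\rho(u)-u.
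\end{equation}

Extend an $\FF_p[a]$-basis $w_1,\dots,w_d$ of $\Lambda$ to an $\FF_p(a)$-basis $(w_h)$ of $W$, and form the square matrix
\[
U:=\begin{pmatrix}(f_{\tau^l,w_h})_{l\leq d,\,h\leq d}&(f_{\tau^l,w_h})_{l\leq d,\,h>d}\\0&\mathrm{Id}\end{pmatrix}.
\]
By \eqref{E:rules}, every $f_{\mu,u}$ is a linear combination of $1$ and the entries of $U$, with coefficients in $\ok(t)$ whose denominators lie in $\FF_p[t]$.

The following facts are standard; see \cite{And86}, \cite[\S3.4]{CP12}, \cite[\S4.3]{NP}. The matrix $U$ is invertible over $\TT$. The function $\det U$ has no zeros, and its poles are the points $a^{p^N}$, $N\geq1$, all simple. The functional equation of $\Exp_\rho$ gives $U=\Theta U^{(-1)}$, where $\Theta$ has entries in $\ok[t]$ and $\det\Theta\in\ok^\times(t-a)$. Thus
\begin{equation}\label{E:Psi}
\Psi:=(U^{-1})^\tr\quad\text{satisfies}\quad\Psi^{(-1)}=\Theta^\tr\Psi,
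\end{equation}
and the entries of $\Psi$ are entire by \cite[Prop.~3.1.3]{ABP04}.

\begin{theorem}[The case of one module]\label{T:single}
Let $m=1$, and assume \eqref{E:sep} if $n\geq1$.
\begin{enumerate}
\item[(a)] The field $\cP_n$ is generated over $\ok$ by the entries of $(\pd_t^lU)(a)$, $0\leq l\leq n$.
\item[(b)] We have $\trdeg_{\ok}\cP_n=(n+1)\,d\dim_KW$.
\end{enumerate}
\end{theorem}

For $n=0$, part (a) follows from \eqref{E:values}, and (b) is due to Chang and Papanikolas \cite[Thms.~3.5.4, 5.1.5]{CP12}. For $n\geq1$, part (a) follows from Namoijam and Papanikolas \cite[Thm.~E]{NP}, and (b) is due to Namoijam \cite[Thms.~1.1.3, 1.1.4]{Na}. These references differentiate with respect to $a$. As $a$ is separating, the chain rule shows that the operators $\pd_a^l$ and $\pd_\theta^l$, $0\leq l\leq n$, span the same $\ks$-space, so the field $\cP_n$ is the same.

\section{Generating functions on a common curve}\label{S:Curve}

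In \S\S\ref{S:Curve}--\ref{S:Group} we keep the hypotheses of Theorem~\ref{T:Main2}.

\subsection{The curve}

Choose $\vartheta\in\FF_p(a_1,\dots,a_m)$ with a simple pole at every pole of every $a_i$. Then $\vartheta$ is separating, and each $a_i$ is integral over $\FF_p[\vartheta]$. Let $\Sigma_i\subseteq\ks$ be the set of conjugates of $a_i$ over $\FF_p(\vartheta)$; its elements are separating. Put
\[
S:=\{(i,\sigma)\mid\sigma:K_i\to\ks\text{ is an embedding with }\sigma(a_i)\in\Sigma_i\}\supseteq S_0.
\]
We say that $(i,\sigma)$ lies \emph{over} $(i,\gamma)$ if $\sigma(a_i)=\gamma$. There are $s_i$ such pairs for each $\gamma\in\Sigma_i$. Every such $\sigma$ extends to an automorphism of $\ks$. So for $x=(i,\sigma)\in S$, the function $\chi_x$ of \eqref{E:chi} is the characteristic function of a coset $\Gal(\ks/K_i)g$. In particular,
\begin{equation}\label{E:determines}
\text{$\chi_x$ is non-zero and determines both $K_i$ and $\sigma$.}
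\end{equation}
We write $\chi(g):=(\chi_x(g))_{x\in S}\in\ZZ^S$.

Let $Q\subseteq\ks$ be a finite extension of $\FF_p(\vartheta)$ containing $\sigma(K_i)$ for all $(i,\sigma)\in S$. Let $\FF$ be its constant field, of order $p^\nu$, and let $C$ be the smooth projective curve over $\FF$ with function field $Q$. An element $b\in Q$ can be viewed as a scalar in $\CC$ or as a function on $C$. We write $b$ for the scalar and $\ul b$ for the function. Let $C^\circ$ be the complement of the poles of $\ul\vartheta$.

Let $E:=\ok(C)$, and let $L$ be the field of meromorphic functions on the connected rigid analytic curve $C^\circ(\CC)$. If $\gamma\in Q$ is non-constant and integral over $\FF_p[\vartheta]$, then $f\mapsto f(\ul\gamma)$ embeds $\cM$ in $L$. Taking $\gamma=\vartheta$ gives $L=\cM\otimes_{\FF(t)}\ul Q$. Let $\varphi$ be the automorphism of $L$ that acts by $f\mapsto f^{(\nu)}$ on $\cM$ and trivially on $\ul Q$. Its fixed field is $\ul Q$, and $\varphi(f(\ul\gamma))=f^{(\nu)}(\ul\gamma)$. The extension $L/E$ is separable, because $\ul\vartheta$ is a $p$-basis of $E$ and is not a $p$-th power in $L$.

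The hyperderivatives $\pd^l$ with respect to $\ul\vartheta$ define a ring homomorphism
\[
J:L\to L[X]/(X^{n+1}),\qquad Jf:=\sum_{l=0}^n\pd^l(f)X^l,
\]
which commutes with $\varphi$. Applying $J$ to a difference equation is Maurischat's prolongation \cite{Ma18}.

Every $\FF$-embedding $y:Q\to\ok$ is a point of $C^\circ$. At such a point, the non-zero elements of $\ul Q$ are units, and $\ul\gamma-y(\gamma)$ is a uniformizer for each separating $\gamma\in Q$. Let $\xi$ be the point given by the inclusion, and let $\cO\subseteq E$ be its local ring. For $g\in\Aut(\ks)$ and $N\geq1$ put
\[
y_{g,N}(b):=g(b)^{p^N}\qquad(b\in Q).
\]
We use this notation only when $y_{g,N}$ is the identity on $\FF$, which for each $g$ happens for infinitely many $N$. Since $g(\vartheta)$ is separating, the point $y_{g,N}$ determines $N$ and $g|_Q$.

\begin{lemma}\label{L:points}
Let $\gamma\in\Sigma_i$ and $N\geq1$. The points of $C^\circ(\CC)$ at which $\ul\gamma$ takes the value $a_i^{p^N}$ are the points $y_{g,N}$ with $g(\gamma)=a_i$. For such $g$, exactly one $x$ over $(i,\gamma)$ has $\chi_x(g)=1$.
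\end{lemma}

\begin{proof}
Such a point $y$ is an embedding $Q\to\ok$, since $a_i$ is non-constant. The map $b\mapsto y(b)^{1/p^N}$ sends $\FF_p(\gamma)$ onto $\FF_p(a_i)$. Both fields have separable closure $\ks$, so the map extends to some $g\in\Aut(\ks)$. The converse is clear. The required pair is $(i,g^{-1}|_{K_i})$.
\end{proof}

\subsection{The blocks}

Fix $i$ and $\gamma\in\Sigma_i$, and drop the index $i$. Let $b_1,\dots,b_s\in\End(\rho)$ be a basis of $K$ over $\FF_p(a)$, and let $b_1^*,\dots,b_s^*$ be the dual basis for the trace form. If two embeddings $\sigma,\sigma'$ of $K$ agree on $a$, then
\begin{equation}\label{E:dual}
\sum_j\sigma(b_j^*)\sigma'(b_j)=\begin{cases}1&\text{if }\sigma=\sigma',\\0&\text{otherwise.}\end{cases}
\end{equation}
For $x=(i,\sigma)$ over $(i,\gamma)$ define
\[
f^x_{\mu,u}:=\sum_{j=1}^s\ul{\sigma(b_j^*)}\,f_{\mu,b_ju}(\ul\gamma)\in L.
\]
These functions are regular at $\xi$, because $\gamma$ is separating and so differs from every $a^{p^N}$ with $N\geq1$.

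Let $\Xi$ be the $d\times d$ matrix $(f^x_{\tau^l,u_h})$ with rows indexed by $1\leq l\leq d$ and columns by the pairs $(x,h)$, where $x$ lies over $(i,\gamma)$ and $h\leq r$. The periods $b_ju_h$, $h\leq r$, are linearly independent over $\FF_p[a]$. By \eqref{E:rules} and \eqref{E:dual}, $\Xi$ is therefore the upper left block of $U(\ul\gamma)$ times a matrix in $\GL_d(\ul Q)$. In particular $\Xi(\xi)$ is invertible.

Hence for each $x$ we can choose $\mu_1,\dots,\mu_r\in M$ such that $\Upsilon_x:=(f^x_{\mu_l,u_h})_{l,h\leq r}$ is invertible at $\xi$. Put
\[
U_x:=\begin{pmatrix}\Upsilon_x&(f^x_{\mu_l,u_h})_{l\leq r,\,h>r}\\0&\mathrm{Id}\end{pmatrix},\qquad\Delta_x:=\det U_x.
\]
When $\sigma=\id$, equations \eqref{E:values} and \eqref{E:dual} give
\begin{equation}\label{E:firstrow}
f^x_{\rho-a,u_h}(\xi)=-u_h\quad(h\leq r),\qquad f^x_{\rho-a,u_h}(\xi)\in-u_h+\ok\quad(h>r).
\end{equation}
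In this case we may and do take $\mu_1=\rho-a$.

\begin{lemma}\label{L:blocks}
Let $x$ run over the pairs over $(i,\gamma)$.
\begin{enumerate}
\item[(a)] We have $\varphi(U_x)=\Phi_xU_x$ with $\Phi_x$ invertible over $E$.
\item[(b)] We have $\prod_x\Delta_x\in E^\times\det U(\ul\gamma)$.
\item[(c)] The coefficients of the entries of the matrices $JU_x$ generate the same $\cO$-algebra as the entries of $(\pd_t^lU)(\ul\gamma)$, $0\leq l\leq n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M_E:=E\otimes_{\ok[t]}M$, where $t\mapsto\ul\gamma$. By \eqref{E:rules}, the map $\mu\mapsto(f_{\mu,u_h}(\ul\gamma))_h$ induces an $E$-linear map
\[
\eta:M_E\to L^r\oplus(L/E)^{\dim_KW-r}.
\]
Right multiplication by the $\rho_b$ makes $M_E$ a module over $E\otimes_{\FF_p(a)}K\cong E^s$. By \eqref{E:dual}, the primitive idempotents of this algebra are $\varepsilon_x=\sum_j\ul{\sigma(b_j^*)}\otimes b_j$. By \eqref{E:rules}, $\eta(\varepsilon_x\mu)$ is the class of the row $(f^x_{\mu,u_h})_h$.

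Since $\Upsilon_x$ is invertible, $\varepsilon_x\mu_1,\dots,\varepsilon_x\mu_r$ are linearly independent. Since $\dim M_E=d=rs$, they form a basis of $\varepsilon_xM_E$. So every row $(f^x_{\mu,u_h})_h$ is an $E$-linear combination of the rows of $U_x$. The coefficients lie in $\cO$, as $U_x$ is invertible at $\xi$.

Taking $\mu=\tau^\nu\mu_l$ gives (a). Taking $\mu=\tau^l$ shows that $\Xi$ is a matrix over $E$ times $\bigoplus_x\Upsilon_x$, which gives (b). It also follows, using \eqref{E:rules} and \eqref{E:dual}, that $1$ and the entries of the $U_x$ span the same $\cO$-module as $1$ and the entries of $U(\ul\gamma)$. Now (c) follows from the product rule and the chain rule
\[
J(f(\ul\gamma))=\sum_{l=0}^n(\pd_t^lf)(\ul\gamma)\,(J\ul\gamma-\ul\gamma)^l,
\]
since the $\pd^l$ preserve $\cO$ and $\pd^1\ul\gamma\in\ul Q^\times$.
\end{proof}

\subsection{Poles}

The \emph{type} of a matrix in $\GL_r(L)$ at a point is the unordered list of exponents of its elementary divisors over the analytic local ring of that point.

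\begin{proposition}\label{P:poles}
There is a finite subset of $C^\circ(\CC)$ outside which the following hold for every $x=(i,\sigma)\in S$.
\begin{enumerate}
\item[(a)] At $y_{g,N}$ the matrix $\Upsilon_x$ has type $(-\chi_x(g),0,\dots,0)$. If $\chi_x(g)=1$, the rows of its residue span the line through $\bigl(u_{i,1}^{p^N},\dots,u_{i,r_i}^{p^N}\bigr)$.
\item[(b)] At every point not of the form $y_{g,N}$, the matrix $\Upsilon_x$ is regular and invertible.
\end{enumerate}
\end{proposition}

\begin{proof}
Remove the poles of the functions $\ul{\sigma(b_j^*)}$, and the zeros and poles of the rational factors in Lemma~\ref{L:blocks}(b). Let $x$ lie over $(i,\gamma)$. By \eqref{E:AGF} and Lemma~\ref{L:points}, $f^x_{\mu,u}$ is regular except possibly at the points $y_{g,N}$ with $g(\gamma)=a_i$. At such a point, $a_i^{p^N}-\ul\gamma$ is a uniformizer, and by \eqref{E:dual} the principal part of $f^x_{\mu,u}$ is
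\[
\frac{c_N(\mu)u^{p^N}}{a_i^{p^N}-\ul\gamma}\Bigl(\sum_jg\sigma(b_j^*)\,b_j\Bigr)^{p^N}
=\chi_x(g)\,\frac{c_N(\mu)u^{p^N}}{a_i^{p^N}-\ul\gamma}.
\]
So $\Upsilon_x$ is regular except at the $y_{g,N}$ with $\chi_x(g)=1$. There it has at most a simple pole, and the rows of its residue lie on the stated line. Hence $\Delta_x$ has order at least $-\chi_x(g)$ at $y_{g,N}$, and order at least $0$ elsewhere.

By Lemma~\ref{L:points}, at each point the sum of these lower bounds over all $x$ over $(i,\gamma)$ is the order of $\det U_i(\ul\gamma)$. By Lemma~\ref{L:blocks}(b), all the bounds are equalities. At a pole, one exponent of $\Upsilon_x$ is $-1$, the others are non-negative, and their sum is $-1$. This proves (a) and (b).
\end{proof}

\subsection{Specialization}

Let $\cR$ be the algebraic group of units modulo $X^{n+1}$, so that $\cR(F)=(F[X]/(X^{n+1}))^\times$ for a field $F$. For $x=(i,\sigma)\in S$ put $r_x:=r_i$. Let $\cG_x$ be the connected algebraic group of matrices of size $\dim_{K_i}W_i$ of the form
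\[
\begin{pmatrix}A&*\\0&\mathrm{Id}\end{pmatrix},\qquad A\in\GL_{r_x},
\]
with entries modulo $X^{n+1}$. Let $\cS_x$ be the kernel of $\det:\cG_x\to\cR$. Then
\begin{equation}\label{E:dims}
\dim\cG_x=(n+1)\,r_i\dim_{K_i}W_i,\qquad\dim\cS_x=\dim\cG_x-(n+1).
\end{equation}
Put $\cG:=\prod_{x\in S}\cG_x$, viewed as a group of block diagonal matrices by means of the basis $1,X,\dots,X^n$, and put
\[
\bU:=(JU_x)_{x\in S}\in\cG(L).
\]
By Lemma~\ref{L:blocks}(a), Theorem~\ref{T:PV} applies to $\bU$. It gives a torsor $Z\subseteq\cG$ under a smooth subgroup $\Gamma\subseteq\cG$ defined over $\ul Q$. Identifying $\ul Q$ with $Q\subseteq\ok$, we write $G:=\Gamma^\circ(\ok)$, and in group-theoretic arguments we identify the other groups with their $\ok$-points.

\begin{lemma}\label{L:onto}
Each projection $G\to\cG_x$ is surjective.
\end{lemma}

\begin{proof}
Fix $(i,\gamma)$. By Lemma~\ref{L:blocks}(c), the blocks over $(i,\gamma)$ have the same transcendence degree over $E$ as the $\pd_t^lU_i$, $l\leq n$, have over $\ok(t)$. Specializing at $t=a_i$ cannot increase the transcendence degree. So by Theorem~\ref{T:single} it is at least $(n+1)d_i\dim_{K_i}W_i$. This is the dimension of the product of the $s_i$ corresponding groups $\cG_x$.
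\end{proof}

\begin{proposition}\label{P:special}
There is $z\in\cG(\ok)$ such that the Zariski closure over $\ok$ of the point $\bU(\xi)\in\cG(\CC)$ is the coset $zG$.
\end{proposition}

\begin{proof}
Let $\mathcal Z$ be the closure of $Z$ in $\cG_\cO$. It is flat over $\cO$, and $\cO\supseteq\ul Q$. The map $(z,z')\mapsto z^{-1}z'$ sends $Z\times_EZ$ into $\Gamma_E$, so by flatness it sends $\mathcal Z\times_\cO\mathcal Z$ into $\Gamma_\cO$. The special fiber of $\mathcal Z$ contains $\bU(\xi)$, so it has a $\ok$-point $z$, and then $\bU(\xi)\in z\Gamma(\CC)$. After changing $z$ we may assume $\bU(\xi)\in z\Gamma^\circ(\CC)$. It remains to show that
\begin{equation}\label{E:equal}
\trdeg_{\ok}\ok(\bU(\xi))=\trdeg_EE(\bU).
\end{equation}

Let $P_i(\vartheta,Y)\in\FF_p[\vartheta][Y]$ be the monic minimal polynomial of $a_i$, and let $T_i(t)$ be the companion matrix of $P_i(t,Y)$. By \eqref{E:Psi} and the product rule, the entries of the $\pd_t^l\Psi_i$, $l\leq n$, form a column $\psi_i$ of entire functions with $\psi_i^{(-1)}=\Phi_i\psi_i$. Here $\Phi_i$ has entries in $\ok[t]$, and $\det\Phi_i$ is a non-zero constant times a power of $t-a_i$.

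Substitute the matrix $T_i(t)$ for $t$. As $T_i$ has entries in $\FF_p[t]$, this commutes with twisting. So the entries of all the $\psi_i(T_i(t))$ form a column $\psi$ of entire functions with $\psi^{(-1)}=\Phi\psi$, where $\Phi$ has entries in $\ok[t]$ and $\det\Phi$ is a non-zero constant times a product of powers of the $P_i(t,a_i)$.

We have $P_i(0,a_i)\neq0$ because $a_i$ is non-constant. If $P_i(\vartheta^{1/p^N},a_i)=0$ with $N\geq1$, then $a_i^{p^N}\in\Sigma_i$, which is impossible because the elements of $\Sigma_i$ are separating. Theorem~\ref{T:ABP} therefore gives
\[
\trdeg_{\ok}\ok(\psi(\vartheta))=\trdeg_EE(\psi(\ul\vartheta)).
\]
The matrix $T_i(\vartheta)$ is diagonalizable over $Q$, with eigenvalues $\Sigma_i$. So these two fields are generated by the entries of the $(\pd_t^l\Psi_i)(\gamma)$ and of the $(\pd_t^l\Psi_i)(\ul\gamma)$ respectively, for $\gamma\in\Sigma_i$ and $l\leq n$. As $\Psi_i(\gamma)$ is invertible, we may replace $\Psi_i$ by $U_i$. Lemma~\ref{L:blocks}(c) now gives \eqref{E:equal}.
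\end{proof}

\section{The Galois group}\label{S:Group}

\subsection{Determinants}

\begin{lemma}\label{L:rational}
Let $f\in E(\bU)$ have finitely many poles on $C^\circ(\CC)$. Suppose that either $f$ has finitely many zeros, or $f$ is a polynomial over $\FF_p$ in quotients $\pd^l(h)/h$ with $h\in L^\times$. Then $f\in E$.
\end{lemma}

\begin{proof}
Take a small punctured disk around a point of $C\setminus C^\circ$, with coordinate $z\in E$, on which $f$ is holomorphic. Let $|\cdot|_\epsilon$ be the Gauss norm on $|z|=\epsilon$. In the first case we may assume that $f$ has no zeros on the punctured disk, so its Newton polygon has no breaks and $|f|_\epsilon$ is a constant times a power of $\epsilon$. In the second case, $|\pd_z^l(h)/h|_\epsilon\leq\epsilon^{-l}$, and each $\pd^l$ is an $E$-linear combination of the $\pd_z^j$. In both cases $|f|_\epsilon$ grows at most polynomially in $1/\epsilon$, so $f$ is meromorphic at the puncture. By rigid GAGA, $f\in\CC(C)$.

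Next, the Taylor coefficients of $U_i$ at any $\zeta\in\overline{\FF}_p$ are algebraic. Indeed, choose $N\geq1$ with $\zeta^{p^N}=\zeta$. The matrix $U_i^{(N)}$ is a matrix over $\ok[t]$ times $U_i$. So the $p^N$-th powers of the Taylor coefficients of order at most $l$ are $\ok$-linear combinations of these same coefficients, which therefore generate a finite $\ok$-algebra.

Consequently, at a point of $C^\circ(\overline{\FF}_p)$ with uniformizer $z\in E$, the function $f$ has an expansion in $\ok(\!(z)\!)$. Since $\CC$ and $\ok(\!(z)\!)$ are linearly disjoint over $\ok$, we have $\CC(C)\cap\ok(\!(z)\!)=E$.
\end{proof}

For $c\in\cR$ and $e\in\ZZ^S$ put $c^e:=(c^{e_x})_x\in\cR^S$. Let $H\subseteq\cR^S$ be the subgroup generated by all $c^{\chi(g)}$. Only finitely many vectors $\chi(g)$ occur, so $H$ is closed, connected and defined over $\FF_p$.

\begin{proposition}\label{P:det}
The image of $G$ under $\det:\cG\to\cR^S$ is $H$.
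\end{proposition}

\begin{proof}
As $H$ is connected, it suffices to show that $D:=\det(\Gamma)$ equals $H$. Write $\cR=\GG_m\times\cR_1$, where $\cR_1$ is the unipotent group of units congruent to $1$ modulo $X$. By Jordan decomposition, $D=D_0\times D_1$ and $H=H_0\times H_1$, where the factors are the projections to $\GG_m^S$ and $\cR_1^S$.

By \eqref{E:inv}, a character $e\in\ZZ^S$ of $\GG_m^S$ is trivial on $D_0$ if and only if $\prod_x\Delta_x^{e_x}\in E$. Apart from finitely many points, this function has order $-e\cdot\chi(g)$ at $y_{g,N}$ and order $0$ elsewhere, by Proposition~\ref{P:poles}. Each $g$ gives infinitely many points $y_{g,N}$. So by Lemma~\ref{L:rational}, the function lies in $E$ if and only if $e\cdot\chi(g)=0$ for all $g$. Hence $D_0=H_0$.

Put $w:=(J\Delta_x/\Delta_x)_x\in\cR_1^S(L)$. By \eqref{E:inv}, a smooth closed subgroup $V\subseteq\cR_1^S$ defined over $\ul Q$ contains $D_1$ if and only if the class of $w$ in the affine group $\cR_1^S/V$ is $E$-rational. Apart from finitely many points, $w$ is regular away from the $y_{g,N}$, and at $y=y_{g,N}$ we have
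\begin{equation}\label{E:w}
w=(1+X/z)^{-\chi(g)}\,w_y,\qquad z:=\ul\vartheta-y(\vartheta),
\end{equation}
with $w_y$ regular at $y$.

First take $V=H_1$. By \eqref{E:w}, the coordinates of the class of $w$ have finitely many poles. They are polynomials over $\FF_p$ in the $\pd^l(\Delta_x)/\Delta_x$, so they lie in $E$ by Lemma~\ref{L:rational}. Thus $D_1\subseteq H_1$.

Now take $V=D_1$ and fix $g$. The class of $w$ is $E$-rational, hence regular at $y=y_{g,N}$ for large $N$. By \eqref{E:w}, the class of $(1+X/z)^{\chi(g)}$ is regular at $y$. Each coordinate of the class of $(1+cX)^{\chi(g)}$ is a polynomial in $c$ over $\ul Q$, and its non-zero coefficients are units at $y$. Its value at $c=1/z$ is regular only if the polynomial is constant. Hence $(1+cX)^{\chi(g)}\in D_1$ for all $c\in\ok$. Every element of $\cR_1(\ok)$ is a product of factors $1+cX$, so $H_1\subseteq D_1$.
\end{proof}

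\subsection{Pairs of blocks}

Reducing the upper left block modulo $X$ and modulo scalars gives a surjection $\cG_x\to\PGL_{r_x}$ with solvable kernel.

\begin{proposition}\label{P:pairs}
Let $x\neq x'$ in $S$, with $r_x,r_{x'}\geq2$. The image of $G$ in $\PGL_{r_x}(\ok)\times\PGL_{r_{x'}}(\ok)$ is not the graph of a group isomorphism.
\end{proposition}

\begin{proof}
Suppose that it is, and write $x=(i,\sigma)$, $x'=(i',\sigma')$. The graph is closed, so comparing dimensions gives $r_x=r_{x'}=:r$.

Every automorphism of $\PGL_r(\ok)$ is composed of an inner automorphism, a field automorphism, and possibly the inverse transpose \cite[Ch.~IV]{Di}. The last is not needed if $r=2$. Here the field automorphism has Zariski closed graph, so it is an integral power of Frobenius. After exchanging $x$ and $x'$ if necessary, the graph is therefore
\[
\{(A^{-1}\beta(h)A,\ h)\mid h\in\PGL_r\},
\]
where $\beta$ raises the entries to the power $p^e$, $e\geq0$, possibly followed by the inverse transpose if $r\geq3$. The graph is defined over $Q$, and $\beta$ is faithfully flat and defined over $\FF_p$. So conjugation by $A$ is defined over $Q$, and we may take $A\in\GL_r(Q)$. The graph is its own normalizer, so it contains the image of all of $\Gamma$.

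It follows that the map $(h,h')\mapsto h\,\ul A^{-1}\beta(h')^{-1}$ induces a $\Gamma$-invariant morphism $Z\to\PGL_r$. By \eqref{E:inv},
\begin{equation}\label{E:linked}
\Upsilon_x=f\,B\,\beta(\Upsilon_{x'})\,\ul A\qquad\text{with }f\in L^\times,\ B\in\GL_r(E).
\end{equation}

Fix $g$ and compare types at $y_{g,N}$, with $N$ so large that Proposition~\ref{P:poles} applies and $B$ is invertible there. The lists $(-\chi_x(g),0,\dots,0)$ and $(\mp p^e\chi_{x'}(g),0,\dots,0)$ agree up to order and the addition of a constant, where the lower sign belongs to the inverse transpose. The difference between the largest and smallest entries gives $\chi_x=p^e\chi_{x'}$. By \eqref{E:determines} we get $e=0$, $K_i=K_{i'}=:K$ and $\sigma=\sigma'$. In particular $i\neq i'$. For $r\geq3$, the lists $(-1,0,\dots,0)$ and $(1,0,\dots,0)$ do not agree in this sense. So $\beta$ is the identity, and $f$ is a unit at $y_{g,N}$.

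Put $\lambda:=(u_{i,1},\dots,u_{i,r})$ and $\lambda':=(u_{i',1},\dots,u_{i',r})$. If $\chi_x(g)=1$, take residues in \eqref{E:linked} at $y_{g,N}$, and then $p^N$-th roots. By Proposition~\ref{P:poles}(a),
\begin{equation}\label{E:lines}
\lambda\in\CC^\times\,\lambda'\,g(A)\qquad\text{whenever }\chi_x(g)=1.
\end{equation}
For two such $g,g'$, the row $\lambda'$ is an eigenvector of $g(A)g'(A)^{-1}\in\GL_r(\ok)$. The entries of $\lambda'$ are linearly independent over $K$, hence over $\ok$ by \cite{Yu97} or \cite[Thm.~1.1.1]{CP12}. So this matrix is scalar.

The elements $g$ with $\chi_x(g)=1$ form a coset $\Gal(\ks/K)g$. Hence the class of $g(A)$ in $\PGL_r(\ks)$ is Galois invariant, and is represented by a matrix in $\GL_r(K)$. Now \eqref{E:lines} says that $\rho_i$ and $\rho_{i'}$ are isogenous, a contradiction.
\end{proof}

\subsection{Determination of the group}

\begin{theorem}\label{T:Group}
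We have $G=\{h\in\cG\mid\det h\in H\}$.
\end{theorem}

\begin{proof}
By Proposition~\ref{P:det}, it suffices to show that $G$ contains each $\cS_x$, viewed as a subgroup of $\cG$.

Suppose first that $r_x\geq2$. The ring $R:=\ok[X]/(X^{n+1})$ is local with infinite residue field, so $\SL_{r_x}(R)$ is perfect. It follows that $\cS_x$, which is a semidirect product of $\SL_{r_x}(R)$ with copies of $R^{r_x}$, is perfect. For $x'\neq x$ let $G_{x'}$ be the kernel of $G\to\cG_{x'}$. By Lemma~\ref{L:onto}, its image in the simple group $\PGL_{r_x}(\ok)$ is normal.

If this image were trivial, we would get a surjection $\cG_{x'}\to\PGL_{r_x}(\ok)$. It would kill the solvable kernel of $\cG_{x'}\to\PGL_{r_{x'}}(\ok)$, so that $r_{x'}\geq2$, and it would induce an isomorphism $\PGL_{r_{x'}}(\ok)\to\PGL_{r_x}(\ok)$. This contradicts Proposition~\ref{P:pairs}.

So $G_{x'}$ maps onto $\PGL_{r_x}(\ok)$. Its image in $\cG_x$ is then normal with solvable quotient, and therefore contains the perfect group $\cS_x$. The commutator of two normal subgroups lies in their intersection. By induction, the image of $\bigcap_{x'\neq x}G_{x'}$ in $\cG_x$ contains $\cS_x$. That is, $\cS_x\subseteq G$.

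It remains to treat the set $S_1:=\{x\mid r_x=1\}$. For $x\in S_1$, the group $\cS_x$ is a free $R$-module, on which $h\in G$ acts by conjugation as multiplication by $\det h_x$. Moreover $\cS_x=[\cG_x,\cG_x]$. Put $V:=G\cap\prod_{x\in S_1}\cS_x$. The group $[G,G]$ lies in $\prod_{x\in S}\cS_x$ and maps onto each $\cS_x$. By the first part of the proof, $V$ therefore maps onto $\cS_x$ for each $x\in S_1$.

Let $x\neq x'$ in $S_1$. Modules of reduced rank one with the same endomorphism field are isogenous, so $\chi_x\neq\chi_{x'}$ by \eqref{E:determines}. Two distinct non-zero functions with values in $\{0,1\}$ are linearly independent. By Proposition~\ref{P:det}, there is $h\in G$ with
\[
\det h_{x'}\equiv1,\qquad\det h_x\not\equiv1\pmod X.
\]
The operator $(h-1)^{n+1}$ preserves $V$, is zero on $\cS_{x'}$, and is bijective on $\cS_x$. Applying one such operator for each $x'\neq x$ shows that $\cS_x\subseteq V$.
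\end{proof}

\section{Algebraic independence of periods and logarithms}\label{S:Proofs}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{T:Main2}]
The set $S_0$ consists of the pairs over the $(i,a_i)$. By Theorem~\ref{T:single}(a) and Lemma~\ref{L:blocks}(c), $\cP_n$ is generated over $\ok$ by the blocks of $\bU(\xi)$ indexed by $S_0$. By Proposition~\ref{P:special}, its transcendence degree is the dimension of the image of $G$ in $\prod_{x\in S_0}\cG_x$. By Theorem~\ref{T:Group}, this equals
\[
\sum_{x\in S_0}\dim\cS_x+\dim H',
\]
where $H'\subseteq\cR^{S_0}$ is generated by the $c^e$ with $c\in\cR$ and $e\in Y_0$.

The first term is given by \eqref{E:dims}. Let $e_1,\dots,e_\delta$ be the elementary divisors of $Y_0$. A change of basis of $\ZZ^{S_0}$ identifies $H'$ with $\prod_l\{c^{e_l}\mid c\in\cR\}$. Raising to a power prime to $p$ is surjective on $\cR(\ok)$, and the $p^v$-th powers are the units that are polynomials in $X^{p^v}$. So the $l$-th factor has dimension $1+\lfloor n/p^{v_l}\rfloor$.
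\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Main1}]
Take $n=0$. By Proposition~\ref{P:special} and Theorem~\ref{T:Group}, the Zariski closure of $\bU(\xi)$ over $\ok$ is the set of all $h\in\cG$ whose determinant lies in a certain $\ok$-rational coset of the torus $H$. Project this set to the first rows of the blocks $(i,\id)$. By \eqref{E:firstrow}, $\bU(\xi)$ is sent to $(-u_{i,h})_{i,h}$, up to adding algebraic numbers to the coordinates with $h>r_i$.

Consider the elements of $\cG_{(i,\id)}$ with a prescribed determinant. If $r_i\geq2$, their first rows are Zariski dense in affine space. If $r_i=1$, the first entry is the determinant and the other entries are arbitrary. So the Zariski closure of $(u_{i,h})_{i,h}$ is the product of an affine space, in the coordinates other than the $\pi_i$, and a coset of the projection of $H$ to the coordinates $(i,\id)$, $i\in I$. This gives (a).

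Since $\chi_{(i,\id)}=\chi_i$, this projection is the torus generated by the cocharacters $(\chi_i(g))_{i\in I}$. A character $(c_i)$ is trivial on it exactly when $\sum c_i\chi_i=0$. This gives (b) and (c).
\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{C:logs}]
Twisting raises logarithms and endomorphism fields to a power $p^j$, which affects neither the hypotheses nor the conclusion. By Lemma~\ref{L:normalize} we may thus assume that the $\rho_i$ are normalized. Let $W_i$ be spanned over $K_i$ by $\Lambda_i$ and the chosen logarithms. If $r_i=1$, we can take the chosen logarithms to be the $u_{i,h}$ with $h>1$. If $r_i\geq2$, they are linearly independent $K_i$-linear forms in the $u_{i,h}$. The result follows from Theorem~\ref{T:Main1}(a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:Carlitz}]
Let $\rho_i(z):=\alpha_iz+z^q$. Its lattice is a non-zero algebraic multiple of $\pi_q(\alpha_i)\FF_q[\alpha_i]$, so $K_i=\FF_q(\alpha_i)$ and $r_i=1$. In both parts the $\rho_i$ are normalized and pairwise non-isogenous.

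By a theorem of Carlitz, $\Exp_{\rho_i}(\zeta_q(\alpha_i))=1$; see \cite{Go}. If $q>2$, the iterates of $1$ under $\rho_i$ have strictly increasing degree in $\alpha_i$, so $\zeta_q(\alpha_i)\notin K_i\Lambda_i$. Now (a) follows from Theorem~\ref{T:Main1}(a).

For (b), write $\alpha_i=P_i(\theta)$, with degrees $D_1<\dots<D_m$. Fix $i$ and a primitive $D_i$-th root of unity $\omega$. By Hensel's lemma, the equation $P_i(Y)=\alpha_i$ has a root $\theta'$ with $|\theta'/\theta-\omega|<1$. The polynomial $P_i(Y)-\alpha_i$ is separable and irreducible over $K_i$, so $\theta'=g_i(\theta)$ for some $g_i\in\Gal(\ks/K_i)$. For $j<i$ we have $\omega^{D_j}\neq1$, and hence $g_i(\alpha_j)=P_j(\theta')\neq\alpha_j$. The matrix $(\chi_j(g_i))$ is therefore triangular with ones on the diagonal, and Theorem~\ref{T:Main1}(c) applies.
\end{proof}

\end{document}
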